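# Coalescence from arbitrary sources: Lower bounds and the volume dependence of the light nuclei double ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the double ratio $tp/d^2$ that hold for any shape, flow field and event-by-event fluctuation of the freeze-out source. The setting is dilute coalescence with oscillator wave functions of the physical deuteron and triton radii. If protons and neutrons share a profile and the temperature is at least 100 MeV, then $tp/d^2\ge0.185\,E$, and the constant is optimal to about one percent. At fixed momentum the bound reads $B_3/B_2^2\ge E/3$, with an optimal constant. The factor $E>1$ is given in closed form, is determined by the deuteron and nucleon yields, and grows as the system shrinks. For a class of profiles ranging from the Gaussian to the hard sphere, with linear radial flow, we prove that the ratio decreases strictly with system size. For the box parameters used in UrQMD, the leading size correction instead has the opposite sign or nearly cancels. This offers an explanation of the conflicting centrality dependences found in transport calculations.

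## 1 Introduction

Light nuclei carry information on how nucleons are distributed in phase space at the end of a heavy ion collision. In the double ratio $tp/d^2$ of triton, proton and deuteron yields, the baryon chemical potential drops out. For a large uniform thermal source, coalescence gives the value $1/(2\sqrt3)$. Neutron density fluctuations raise it, which makes the ratio a candidate signal of a QCD phase transition [1]. Using it in this way requires control over everything else that can change it.

Hillmann et al. [2] calculated this baseline with UrQMD and box coalescence. Above $E_{\rm lab}=10A$ GeV they found almost no dependence on energy or centrality, although $d/p^2$ and $t/p^3$ each lose their volume scaling in peripheral collisions. Wigner-function coalescence instead gives a ratio that rises towards small systems [3], and the disagreement was left open in [2]. The STAR data show such a rise [4]; for the present status see [5].

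The analytic understanding rests on special sources. For a Gaussian source, the rise follows from the deuteron being larger than the triton [3, 6]. However, this formula describes the transport results with realistic radii only after multiplication by a fitted factor 0.683 [3]. The most general treatment we know is that of Wu et al. [7]. They expanded the yields in phase-space cumulants of an event-averaged source and showed that, for equal nuclear radii, the second-order cumulants cancel. Their examples show that non-Gaussian features can move the ratio in either direction. These results do not say how far it can move, or whether a suitable source could remove the size dependence.

In this paper we address both questions without expanding around a Gaussian. We first give a volume-dependent lower bound for arbitrary fluctuating sources and unequal nuclear radii, which to our knowledge is the first of its kind. We then determine the exact infimum when protons and neutrons are distributed differently. Finally we discuss the system size dependence and return to the discrepancy between [2] and [3]. All numbers are evaluations of closed formulas.

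## 2 Model set-up

In each event, nucleons are emitted independently from phase-space densities $f_p(x,k)\ge0$ and $f_n(x,k)\ge0$, normalized to the expected multiplicities. The densities may fluctuate arbitrarily between events. Event averages are written $\langle\cdot\rangle$ and are assumed finite. We work in the dilute limit, where clusters do not deplete the nucleons, and use $\hbar=1$ and $m=939$ MeV.

Let $\xi_i=x_i-\bar x$ be the nucleon positions relative to the centre of a cluster. We measure the cluster size by

$$s_A=\frac{1}{3(A-1)}\sum_{i=1}^A\overline{|\xi_i|^2},\tag{1}$$

where the bar averages over the internal state. The matter radii $r_d=1.96$ fm and $r_t=1.59$ fm used in [3] give $s_2=2r_d^2/3=2.561$ fm² and $s_3=r_t^2/2=1.264$ fm².

### 2.1 Production of light nuclei via Wigner-function coalescence

With oscillator wave functions, the non-relativistic yields in full phase space are [7]

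$$N_A=g_A8^{A-1}\Big\langle\int\prod_i \mathrm d^3x_i\,\mathrm d^3k_i\,f_i(x_i,k_i)\,e^{-\sum_i\left(\frac{|x_i-\bar x|^2}{2s_A}+\frac{|k_i-\bar k|^2}{2e_A}\right)}\Big\rangle .\tag{2}$$

Here $g_2=3/4$, $g_3=1/4$ and $e_A=1/(4s_A)$, so that $e_2/m=4.05$ MeV and $e_3/m=8.20$ MeV.

Let $G_s$ be the normalized Gaussian with variance $s$ per component, and let $G_{s,e}=G_s(x)G_e(k)$. Completing the square gives

$$\int \mathrm d^3x\prod_{i=1}^AG_s(x-x_i)=A^{-3/2}(2\pi s)^{-3(A-1)/2}e^{-\sum_i|x_i-\bar x|^2/2s}.\tag{3}$$

Applied to positions and to momenta, this turns (2) into

$$\begin{aligned}d&=6(2\pi)^3\Big\langle\int(f_p*G_{s_2,e_2})(f_n*G_{s_2,e_2})\Big\rangle,\\ t&=\tfrac{27}{4}(2\pi)^6\Big\langle\int(f_p*G_{s_3,e_3})(f_n*G_{s_3,e_3})^2\Big\rangle .\end{aligned}\tag{4}$$

The smoothed densities are Husimi functions [8], and the prefactors combine to $3/16$ in the double ratio. The two nuclei see the source at different resolutions, which prevents a direct use of the Cauchy–Schwarz inequality.

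We say that a source has *temperature at least* $T$ if $f_i$ is the momentum convolution of a non-negative measure $\mu_i$ with $G_{mT}$. This includes every superposition of Maxwell distributions with temperatures $\ge T$, whatever their positions and flow velocities. Then $f_i*G_{s_A,e_A}=\mu_i*G_{s_A,\theta_A}$, and we define

$$\theta_A=mT+e_A,\qquad c=\theta_2/\theta_3 .\tag{5}$$

We assume $T\ge10$ MeV, so that $3/4<c<1$.

### 2.2 Production of light nuclei at fixed momentum

Measured spectra are usually expressed through invariant coalescence factors. In the smoothness and equal-time approximations, these are [9, 10]

$$B_A=\frac{A\,g_A(2\pi)^{3(A-1)}}{m^{A-1}}\Big\langle\int \mathrm d^3x\ \overline{\prod_iS_i(x+\xi_i)}\Big\rangle .\tag{6}$$

Here $S_i\ge0$ is the emission density in the cluster rest frame at the chosen momentum per nucleon, with $\langle\int S_i\rangle=1$. Equation (6) applies to any wave function and to relativistic cluster momenta. For oscillator states, the integral equals $\int\prod_i(S_i*G_{s_A})$ by (3). The prefactors combine to $1/3$ in $B_3/B_2^2$.

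### 2.3 Production of light nuclei via box coalescence

The algorithm of [2] requires two nucleons to lie within $\Delta_2=3.575$ fm of each other. A third must lie within $\Delta_3$ of their midpoint, with $\Delta_3=4.1$ fm (Set I) or $4.3$ fm (Set II).

For a dilute static source with simultaneous freeze-out, the momentum cuts contribute a factor independent of the size. The spatial factor has the form (6), with the two relative vectors $r$ and $r'$ uniform in balls. For the triton $\sum_i|\xi_i|^2=|r|^2/2+2|r'|^2/3$, and the mean square radius of a ball is $3\Delta^2/5$. Hence

$$s_2^{\rm box}=\frac{\Delta_2^2}{10}=1.278\ {\rm fm}^2,\qquad s_3^{\rm box}=\frac{\Delta_2^2}{20}+\frac{\Delta_3^2}{15}=\begin{cases}1.760\ {\rm fm}^2&\text{Set I}\\1.872\ {\rm fm}^2&\text{Set II.}\end{cases}\tag{7}$$

The physical ordering $s_2>s_3$ is thus reversed.

## 3 Results

We start with sources of temperature at least $T$ for which $f_p=\lambda f_n$ in each event. The number $\lambda$ may fluctuate, and no other condition is imposed.

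Let $\rho_i(k)$ be the nucleon momentum spectra convolved with $G_{e_2}$. The deuteron yield defines an effective radius $R$ through

$$d=\frac{6\pi^{3/2}}{R^3}\,W,\qquad W=\Big\langle\int \mathrm d^3k\,\rho_p\rho_n\Big\rangle .\tag{8}$$

For a static Gaussian source of radius $R_G$, one has $R^2=R_G^2+s_2$. Our main result is

$$\boxed{\ \frac{tp}{d^2}\ \ge\ \frac{3}{16}\,\kappa(c)^3\,E(R)\ }\tag{9}$$

with

$$\kappa(c)=\sqrt{1-4(1-c)^2},\qquad E(R)=\Big[\Big(1-\frac{\ell_1^2}{R^2}\Big)\Big(1-\frac{\ell_2^2}{R^2}\Big)\Big]^{-3/2}.\tag{10}$$

The two lengths depend only on the nuclei:

$$\ell_1^2=\gamma\big(s_2-\tfrac12s_3\big)\simeq1.749\ {\rm fm}^2,\qquad \ell_2^2=\gamma\big(s_2-\tfrac32s_3\big)\simeq0.603\ {\rm fm}^2 .\tag{11}$$

The pure number $\gamma\simeq0.9066$ is defined below, and every source has $R>\ell_1$.

At fixed momentum, with $S_p=\lambda S_n$ and no condition on the temperature, the result is

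$$\boxed{\ \frac{B_3}{B_2^2}\ \ge\ \frac{E(R)}{3},\qquad R^3=\frac{3\pi^{3/2}w}{2mB_2}\ }\tag{12}$$

The factor $w=\langle\int S_p\int S_n\rangle$ accounts for correlated fluctuations of the nucleon yields and equals one in their absence. Table 1 gives numerical values.

| $B_2$ [GeV²] | $R$ [fm] | Lower bound on $B_3/B_2^2$ | Gaussian source |
|---|---|---|---|
| $\to0$ | $\infty$ | 0.333 | 0.513 |
| $3\times10^{-4}$ | 6.11 | 0.367 | 0.571 |
| $10^{-3}$ | 4.09 | 0.416 | 0.654 |
| $3\times10^{-3}$ | 2.83 | 0.541 | 0.870 |
| $10^{-2}$ | 1.90 | 1.19 | 1.96 |

*Table 1. The bound (12) for $w=1$, and the Gaussian-source value $\frac{8}{9\sqrt3}[1-(s_2-s_3)/R^2]^{-3}$ at the same $B_2$.*

These bounds have the following consequences.

1. **The constants are essentially optimal.** Take $\mu_p=\mu_n$ uniform on a large ball in phase space. The smoothing in (4) then produces only surface terms, and $tp/d^2\to3/16$. For $T=100$ MeV one has $\kappa(c)^3=0.991$, so the infimum over all sources lies between 0.1858 and 0.1875. A large uniform ball in position space shows that the $1/3$ in (12) is exactly optimal.
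2. **No source keeps the ratio small in a small system.** For $w=1$ and $B_2\ge2.6\times10^{-3}$ GeV², every source has a larger $B_3/B_2^2$ than an infinitely large Gaussian one.
3. **A static source obeys a stronger bound.** If $f_i=n_i(x)G_{mT}(k)$, the momentum integrals contribute exactly $(4/3)^{3/2}c^3$. The spatial integrals are those of (12), so $tp/d^2\ge c^3E(R)/(2\sqrt3)$.
4. **Feed-down into protons or tritons cannot cause a violation.** Both raise the left-hand side. Additional protons also increase $R$, which lowers the right-hand side.

### 3.1 Derivation of the bound

The first step is an inequality between overlaps at different resolutions. Let $G_a$ and $G_b$ be Gaussians in any dimension, with Cartesian variances satisfying $1/2<a_j/b_j<3/2$. For finite non-negative measures $\mu$ and $\nu$,

$$\prod_j\kappa\Big(\frac{a_j}{b_j}\Big)\Big[\int(\mu*G_a)(\nu*G_a)\Big]^2\le\Big(\int\mu\Big)\int(\mu*G_b)(\nu*G_b)^2 .\tag{13}$$

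To prove this, use $G_a*G_a=G_{2a-b}*G_b$ to write

$$\int(\mu*G_a)(\nu*G_a)=\int\mu(\mathrm dy)\,\mathrm dz\,G_b(y-z)\ \frac{G_{2a-b}(y-z)}{G_b(y-z)}\ (\nu*G_b)(z).$$

Apply the Cauchy–Schwarz inequality with the weight $\mu(\mathrm dy)\,\mathrm dz\,G_b(y-z)$. In each Cartesian direction,

$$\int\frac{G_{2a-b}^2}{G_b}=\frac{b}{\sqrt{(2a-b)(3b-2a)}}=\frac1{\kappa(a/b)},$$

which gives (13). Since $\langle\sqrt{UV}\rangle^2\le\langle U\rangle\langle V\rangle$, the inequality survives when its three integrals are averaged separately over events.

The second step shows that the pair overlap must grow when the spatial resolution is improved. Define

$$q_s=\mu_n*G_{s,\theta_2},\qquad D(s)=\Big\langle\lambda\int q_s^2\Big\rangle\equiv\frac{W}{[4\pi X(s)]^{3/2}} .$$

By (4) and (8), $X(s_2)=R^2$. Moreover $\int q_s\,\mathrm d^3x=\rho_n(k)$ for every $s$.

We use Nash's inequality [11] in three dimensions, with the sharp constant of Carlen and Loss [12]:

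$$\Big(\int u^2\Big)^{5/3}\le C\Big(\int|u|\Big)^{4/3}\int|\nabla u|^2,\qquad C=\frac{5^{5/3}}{3z_0^2(8\pi/3)^{2/3}}\simeq0.05851 .\tag{14}$$

Here $z_0\simeq4.4934$ is the first positive root of $\tan z=z$. We set $\gamma=1/(6\pi C)$.

We now follow Nash's argument for the heat equation, applied at each $k$ and in each event. Write $Q(k)=\int q_s^2\,\mathrm d^3x$. From $\partial_sq_s=\frac12\nabla_x^2q_s$ we obtain

$$-D'(s)=\Big\langle\lambda\int|\nabla_xq_s|^2\Big\rangle\ge\frac1C\Big\langle\lambda\int \mathrm d^3k\,Q^{5/3}\rho_n^{-4/3}\Big\rangle\ge\frac{D^{5/3}}{C\,W^{2/3}} .$$

The last step is Hölder's inequality for $Q=(Q^{5/3}\rho_n^{-4/3})^{3/5}(\rho_n^2)^{2/5}$, taken jointly over momenta and events. In terms of $X$, this reads $X'(s)\ge\gamma$. Therefore

$$0<X(s)\le R^2-\gamma(s_2-s)\qquad\text{for }0<s\le s_2 .\tag{15}$$

Letting $s\to0$ gives $R^2\ge\gamma s_2>\ell_1^2$. In particular, $Y\equiv R^2-\gamma(s_2-s_3)\ge\gamma s_3$.

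To combine the two steps, put $\varepsilon=\gamma s_3/(2Y)\le1/2$ and $s=s_3(1-\varepsilon/2)$. Then $\kappa(s/s_3)=\sqrt{1-\varepsilon^2}$, and (15) gives $X(s)\le Y(1-\varepsilon^2)$. Apply the averaged form of (13) to $\mu_p$ and $\mu_n$, with $a=(s,\theta_2)$ and $b=(s_3,\theta_3)$. Together with (4), it yields

$$\frac{tp}{d^2}\ge\frac3{16}\kappa(c)^3(1-\varepsilon^2)^{3/2}\frac{D(s)^2}{D(s_2)^2}\ge\frac3{16}\kappa(c)^3\Big[\frac{R^4}{Y^2(1-\varepsilon^2)}\Big]^{3/2}.\tag{16}$$

Since $Y^2(1-\varepsilon^2)=Y^2-\gamma^2s_3^2/4=(R^2-\ell_1^2)(R^2-\ell_2^2)$, this is (9).

For (12), take $q_s=S_n*G_s$ and omit the momentum integrals. Then $W$ becomes $w$, the factor $\kappa(c)^3$ is absent, and the prefactor is $1/3$.

### 3.2 Different proton and neutron distributions

Inequality (13) does not require $f_p\propto f_n$. Consider all sources $f_i=\mu_i*G_{R_0^2,mT}$ with unrelated $\mu_p,\mu_n\ge0$, so that $R_0$ is the shortest length on which the densities vary. Put $c_x=(R_0^2+s_2)/(R_0^2+s_3)$. If $R_0^2>2s_2-3s_3\simeq(1.15\ {\rm fm})^2$, then $c_x<3/2$ and

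$$\inf\ \frac{tp}{d^2}=\frac3{16}\,\kappa(c)^3\kappa(c_x)^3 .\tag{17}$$

The lower bound is (13) with $a=(R_0^2+s_2,\theta_2)$ and $b=(R_0^2+s_3,\theta_3)$. To approach it, let $\mu_p$ be a point mass at the origin and give $\mu_n$ the density

$$\prod_j\exp\frac{(a_j-b_j)\,y_j^2}{b_j(4a_j-3b_j)} .$$

Because $3/4<a_j/b_j<3/2$, the convolution $\mu_n*G_b$ converges and is proportional to $G_{2a-b}/G_b$. This is the equality case of the Cauchy–Schwarz step, and both overlaps are finite. Cutting $\mu_n$ off at a large radius gives admissible sources that approach equality by monotone convergence. Their normalization cancels in the ratio.

For $R_0=3$ fm and $T=100$ MeV, the infimum is 0.168. It tends to zero as $R_0^2\to2s_2-3s_3$. It remains zero below that value, because the class of sources only grows. Some restriction on short-range isospin separation is therefore necessary for any positive bound.

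### 3.3 System size dependence

A rising lower bound does not by itself make the ratio monotonic. To study this, consider the non-fluctuating sources

$$f_i=\frac{N_i}{L^3}\,h\Big(\frac xL\Big)\,G_{mT}\Big(k-mv\frac xL\Big),\qquad h(y)=F(|y|^2),\quad\int h=1,\tag{18}$$

with size $L$ and flow velocity $v\ge0$. We assume that $F$ is non-increasing and that $\ln F$ is concave. This covers the Gaussian, the hard sphere, truncated Gaussians, parabolic profiles and $e^{-|y|^\alpha}$ with $\alpha\ge2$.

*For every such profile, at fixed $T$ and $v$, the double ratio is strictly decreasing in $L$ for $L>v/(2T)$. Its limit satisfies*

$$\frac{c^3}{2\sqrt3}\le\lim_{L\to\infty}\frac{tp}{d^2}\le\frac{4c^3}{9},\tag{19}$$

*with equality for the hard sphere and the Gaussian, respectively.*

For $T\ge100$ MeV the threshold $v/(2T)$ is below 1 fm. Relative to the Gaussian, (19) allows factors between 0.650 and 1, a range that contains the fitted factor 0.683 of [3].

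For the proof, let $u=h*G_s$ and $M_A(s)=\int u^A$. The momentum integrals in (2) are Gaussian. They leave

$$N_A=g_AN_pN_n^{A-1}(s_A\theta_A)^{-3(A-1)/2}\int\prod_i\mathrm d^3y_i\,h(y_i)\,e^{-\beta_A\sum_i|y_i-\bar y|^2/2},$$

where $\beta_A=L^2/s_A+m^2v^2/\theta_A$. With (3) this gives

$$\frac{tp}{d^2}=\frac{c^3}{2\sqrt3}\Big(\frac{s_2\beta_2}{s_3\beta_3}\Big)^3\frac{M_3(1/\beta_3)}{M_2(1/\beta_2)^2}.\tag{20}$$

Define

$$J_A(s)=-\frac{2s}{A-1}\,\partial_s\ln M_A=As\,\frac{\int u^{A-2}|\nabla u|^2}{\int u^A}.$$

Differentiating (20), we find

$$\frac{\partial}{\partial L^2}\ln\frac{tp}{d^2}=\frac{3-J_2(1/\beta_2)}{s_2\beta_2}-\frac{3-J_3(1/\beta_3)}{s_3\beta_3}.\tag{21}$$

Three properties fix the sign of this expression.

**(i) $3-J_2(s)$ is positive and strictly decreasing.** We have $M_2=\int(h*h)\,G_{2s}$. The function $h*h=H(|y|)$ is radial, and it is log-concave because marginals of log-concave functions are log-concave [13]. Differentiating $G_{2s}$ gives

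$$3-J_2(s)=\frac{\int_0^\infty \eta^4e^{-\eta^2/2}H(\sqrt{2s}\,\eta)\,\mathrm d\eta}{\int_0^\infty \eta^2e^{-\eta^2/2}H(\sqrt{2s}\,\eta)\,\mathrm d\eta}.$$

Since $-\ln H$ is convex and non-decreasing, $H(\zeta r)/H(r)$ is non-increasing in $r$ for $\zeta>1$. It is not constant, because $H$ is continuous and vanishes at infinity. Increasing $s$ therefore shifts the weight towards smaller $\eta$ and strictly lowers the mean of $\eta^2$.

**(ii) Smoothing preserves the class of profiles.** Put $\tau=|y|^2/2s$. The Poisson series of the non-central $\chi^2$ distribution gives

$$u=e^{-\tau}\sum_{j\ge0}\phi_j\frac{\tau^j}{j!},\qquad\phi_j=\frac1{\Gamma(j+\frac32)}\int_0^\infty \eta^{j+1/2}e^{-\eta}F(2s\eta)\,\mathrm d\eta .$$

The $\phi_j$ are non-increasing because $F$ is. The Berwald–Borell inequality [14] states that $\Gamma(q)^{-1}\int_0^\infty\eta^{q-1}g(\eta)\,\mathrm d\eta$ is log-concave in $q\ge1$ for every integrable log-concave $g$. Hence $\phi_{j+1}/\phi_j\le1$ is non-increasing in $j$.

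Now $1+\partial_\tau\ln u$ is the mean of $\phi_{j+1}/\phi_j$ with weights $\phi_j\tau^j/j!$. Its derivative is $\tau^{-1}{\rm Cov}(j,\phi_{j+1}/\phi_j)\le0$. Thus $u=e^{-U(|y|^2)}$ with $U$ convex and non-decreasing.

**(iii) $J_3(s)\le J_2(s)$.** Partial integration gives $3\int u^A=2A\int|y|^2U'u^A$, so that

$$J_A=6s\,\frac{\int U'\,|y|^2U'e^{-AU}}{\int|y|^2U'e^{-AU}} .$$

Treating $A$ as continuous, we get $\partial_AJ_A=-6s\,{\rm Cov}(U',U)$ with the weight $|y|^2U'e^{-AU}$. Both $U$ and $U'$ are non-decreasing by (ii), so $\partial_AJ_A\le0$.

It remains to compare the two terms of (21). For $L>v/(2T)$,

$$\beta_3-\beta_2=\Big(\frac1{s_3}-\frac1{s_2}\Big)\Big(L^2-\frac{m^2v^2}{4\theta_2\theta_3}\Big)>0 .$$

Properties (i) and (iii) then give

$$0<3-J_2(1/\beta_2)<3-J_2(1/\beta_3)\le3-J_3(1/\beta_3).$$

Also $s_2\beta_2\ge s_3\beta_3$, because $s_2/\theta_2>s_3/\theta_3$. The derivative (21) is therefore negative.

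For $L\to\infty$, (20) tends to $c^3/(2\sqrt3)$ times $\int h^3/(\int h^2)^2$. This quotient is at least one by the Cauchy–Schwarz inequality. For the upper bound, let $\omega(\tau)$ be the squared radius of the ball on which $h\ge h(0)e^{-\tau}$. The function $\omega$ is concave, and integration over these level sets gives

$$A^{3/2}\int h^A=\frac{4\pi}{3}h(0)^A\int_0^\infty e^{-\eta}\,[A\,\omega(\eta/A)]^{3/2}\,\mathrm d\eta .$$

Since $A\,\omega(\eta/A)$ is jointly concave in $(A,\eta)$, the left-hand side is log-concave in $A$ [13]. Comparing $A=1,2,3$ gives $\int h^3/(\int h^2)^2\le(4/3)^{3/2}$, which completes the proof of (19).

The same formulas describe the single ratios. For $v=0$ and any profile, $L^{3(A-1)}N_A/(N_pN_n^{A-1})$ is proportional to $M_A(s_A/L^2)$. Since $J_A>0$, this falls as $L$ decreases. Finite cluster size therefore always breaks the volume scaling, even without canonical suppression.

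### 3.4 Box coalescence, general wave functions and canonical effects

For large static sources, the size dependence can be obtained for any internal distribution in (6). Take $h\propto e^{-|y|^\alpha}$ with $\alpha\ge2$. The overlap $\int\prod_ih(y+\xi_i/L)\,\mathrm d^3y$ has bounded continuous second derivatives in the displacements, so its Taylor expansion can be averaged whenever $s_A$ is finite.

The linear term vanishes because $\sum_i\xi_i=0$. After partial integration, the quadratic term is $-\frac{A}{2L^2}\sum_i\int h^{A-2}(\xi_i\cdot\nabla h)^2$. The overlap is therefore multiplied by

$$1-\frac{A(A-1)}{2L^2}\,s_AI_A+o(L^{-2}),\qquad I_A=\frac{\int h^{A-2}|\nabla h|^2}{\int h^A}\propto A^{-2+2/\alpha}.$$

For the double ratio this gives

$$\frac{(tp/d^2)_L}{(tp/d^2)_\infty}=1+\frac{2I_2}{L^2}\,(s_2-\chi s_3)+o(L^{-2}),\qquad\chi=\Big(\frac23\Big)^{1-2/\alpha}.\tag{22}$$

Only the radii enter. Table 2 lists the coefficient.

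| Profile | Any wave functions with physical radii | Box, Set I | Box, Set II |
|---|---|---|---|
| $\alpha=2$ | $+1.30$ | $-0.48$ | $-0.59$ |
| $\alpha=4$ | $+1.53$ | $-0.16$ | $-0.25$ |
| $\alpha=8$ | $+1.63$ | $-0.02$ | $-0.10$ |

*Table 2. The coefficient $s_2-\chi s_3$ in fm².*

Since $2/3<\chi\le1$, the leading term can vanish only if $2/3<s_2/s_3\le1$. The box values 0.73 and 0.68 lie in this window, while the physical value 2.03 lies far outside it. With box parameters and a flattened profile, both single ratios violate volume scaling while the double ratio hardly changes. This is the pattern reported in [2]. With physical radii, the same sources give a rise as in [3]. We have not evaluated UrQMD freeze-out distributions, so this identifies a mechanism and is not a quantitative reproduction of either calculation.

The constant $1/3$ also extends beyond oscillator states. Suppose that $S_p=\lambda S_n$ and $S_n=\mu*G_{R_0^2}$ with $\mu\ge0$. By (3), the triton overlap is an integral of $\exp(-\sum_i|y_i-\bar y-\xi_i|^2/2R_0^2)$ over three copies of $\mu$. Parity gives $\overline{\xi_i}=0$, so Jensen's inequality bounds the averaged overlap from below by $e^{-3r_t^2/2R_0^2}\lambda\int S_n^3$.

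The deuteron overlap is at most $\lambda\int S_n^2$ for every displacement. Using $\langle\lambda\int S_n^2\rangle^2\le\langle\lambda\int S_n\rangle\langle\lambda\int S_n^3\rangle$, we obtain for arbitrary wave functions

$$\frac{B_3}{B_2^2}\ge\frac13\,e^{-3r_t^2/2R_0^2}.\tag{23}$$

Finally, suppose that each event contains fixed numbers of independently distributed protons and neutrons. The only change is that $N_n^2$ becomes $N_n(N_n-1)$ in the triton yield. If all events have $N_n\ge N_{\min}$, the lower bounds hold after multiplication by $1-1/N_{\min}$.

## 4 Summary

We have derived a lower bound on the light nuclei double ratio that depends on the source only through the effective radius fixed by the deuteron yield and, weakly, through the minimal temperature. It holds for arbitrary geometry, flow and event-by-event fluctuations when protons and neutrons share a profile. Its large-volume constant is optimal to about one percent for $tp/d^2$ and exactly optimal for $B_3/B_2^2$. We do not claim that $E(R)$ is optimal at finite $R$. For unrelated proton and neutron distributions we found the exact infimum.

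For all profiles that are non-increasing and log-concave in $r^2$, the ratio with physical radii decreases strictly with system size. The box parameters of [2] reverse the ordering of the deuteron and triton sizes, and for flattened profiles they nearly cancel the leading size correction. A centrality-independent double ratio is therefore not a general prediction of coalescence.

The results assume dilute and, within each event, independent emission. They do not cover multi-fragmentation, local conservation laws or the destruction of nuclei after their formation. Equation (9) refers to non-relativistic yields in full phase space, so (12) is the form to compare with mid-rapidity spectra. The factor $E(R)$ and the monotonicity at all sizes are proved for oscillator wave functions. Realistic wave functions matter in the smallest systems [15], and for them we have established only (22) and (23). A measured violation of (12) would point to one of these assumptions, since no change of source geometry or flow could account for it.
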